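\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\map}{\mathcal M}
\newcommand{\len}{\mathop{\mathrm{len}}}
\newcommand{\mg}{\mathfrak{mg}}
\newcommand{\am}{\mathfrak{a}}
\newcommand{\hv}{\mathfrak{h}}
\newcommand{\dep}{\mathfrak{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\numberwithin{equation}{section}

\begin{document}

\title[Open mancala and the Griggs--Ho conjecture]{The trees of open mancala and the Griggs--Ho conjecture on Bulgarian solitaire}
\author{Claude}
\date{Autonomous unpublished manuscript}

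\begin{abstract}
For every periodic configuration of \emph{open mancala} we determine the
largest number of moves after which the game can first become periodic at that
configuration. We do so for arbitrary, for monotone and for $s$-monotone
starting positions. The monotone case proves the conjecture of Griggs and Ho
(1998) on the depth of Bulgarian solitaire, for every number of cards. We also
obtain the depth of the graph of $s$-monotone configurations for every $s$, and
the depth of Carolina solitaire.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Open mancala} is played on an infinite row of holes, with $n$ seeds
spread over a block of consecutive holes. At each move the first nonempty hole is
emptied and its seeds are dropped one by one in the holes that follow. Up to a
translation, the game eventually enters a cycle, and the cycles are known
\cite{Bou,Bra}. The number of moves played before this happens is the
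\emph{depth} of the starting position.

When the numbers of seeds decrease weakly along the row, the game is equivalent
to \emph{Bulgarian solitaire}, in which one card is taken from each of several
piles to form a new pile. Let $D_B(n)$ be the largest depth in that game, and write
$n=T_k+r$ with $T_k=k(k+1)/2$ and $1\le r\le k+1$. Igusa \cite{Igu}, Bentz
\cite{Ben} and Etienne \cite{Eti} proved that $D_B(n)=k(k+1)$ when $r=k+1$. Griggs
and Ho \cite{GrHo} proved that $D_B(n)\le k^2-2$ when $r\le k$ and $k\ge3$, with
equality for $r=k$. They also showed that $D_B(n)$ is at least
\begin{equation}\label{eq:GH}
D_B^*(n)=
\begin{cases}
k(k-r-1) & \text{if } 2r\le k-2,\\
n-k & \text{if } k-1\le 2r\le k+2,\\
(k+2)(r-2)+2 & \text{if } 2r\ge k+3,
\end{cases}
\end{equation}
and conjectured that equality holds. For $r$ close to $k/2$ the two bounds
differ by a factor of about two. To our knowledge the general upper bound has not
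been improved since; see \cite[Section~2]{BaPo} for a recent account. The trees
attached to the cycles have been studied mainly through the limiting sizes of their
levels \cite{ErJo,Pha,HaNg}.

Musesti, Paolini and Reale \cite{MPR} found the largest depth in open mancala when
all starting positions are allowed. Their proof uses a decreasing family of
classes of positions, called \emph{$s$-monotone}, and they asked for the largest
depth $D(n,s)$ within each class. Their theorem is the case $s=0$. The case $s=1$ is
equivalent to the conjecture of Griggs and Ho, which they checked by computer for
$n\le169$.

Our main result, Theorem~\ref{teo:main}, gives the largest depth in each class,
separately for each periodic configuration at which the game may enter its cycle.
Maximizing over the periodic configurations, we recover the theorem of \cite{MPR},
find $D(n,s)$ for all $s$ (Corollary~\ref{cor:depth}), and prove that
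$D_B(n)=D_B^*(n)$ (Theorem~\ref{teo:GH}). Section~\ref{sec:lower} constructs the
extremal positions. Section~\ref{sec:piles} extends an argument of Griggs and Ho
which follows a plateau backwards in time. In Section~\ref{sec:upper} we prove the
upper bound; the new point is that a missing pile size in the periodic
configuration almost determines the order in which its largest piles were formed.
Section~\ref{sec:bulgarian} treats the Bulgarian and Carolina solitaires.

\section{Notations and setting}\label{sec:notations}

We mostly follow the terminology of \cite{MPR}, and we write $x^+=\max\{x,0\}$.
Throughout the paper
\[
n=T_k+r,\qquad k\ge2,\qquad 1\le r\le k+1 .
\]
This excludes only $n\le3$, where the game can be inspected by hand.

\begin{definition}[Configurations and moves]
A \emph{configuration} is a sequence $\lambda=(\lambda_i)_{i\ge1}$ of nonnegative
integers that is positive exactly for $i\le\len(\lambda)<\infty$. Its \emph{mass} is
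$\sum_i\lambda_i$. It is \emph{monotone} if it is weakly decreasing. A \emph{move} is
the map
\[
\map(\lambda)_i=
\begin{cases}
\lambda_{i+1}+1 & \text{if } i\le\lambda_1,\\
\lambda_{i+1} & \text{if } i>\lambda_1,
\end{cases}
\]
and we say that it \emph{sows} $\lambda_1$ seeds. We put
$\lambda(t)=\map^t(\lambda)$; \emph{move $t$} leads from $\lambda(t)$ to
$\lambda(t+1)$.
\end{definition}

Sequences are added and compared termwise. Clearly $\lambda\le\mu$ implies
$\map(\lambda)\le\map(\mu)$. The \emph{conjugate} of a monotone $\lambda$ is the
sequence $\pi_j=\#\{i:\lambda_i\ge j\}$, $j\ge1$.

\begin{definition}[Augmented marching groups]
For a binary word $z=z_1\dots z_x$, possibly empty, let $\am(z)$ be the configuration
with $\am(z)_i=x-i+z_i$ for $i\le x$ and $\am(z)_i=0$ for $i>x$. In particular
$\mg^x=\am(1^x)=\am(0^{x+1})=(x,x-1,\dots,1)$.
\end{definition}

A move takes $\am(z_1\dots z_x)$ to $\am(z_2\dots z_xz_1)$. The following
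classification is the only external result that we use; see \cite{Bou},
\cite[Section~2]{MPR} and, for the monotone case, \cite{Bra}.

\begin{theorem}
The periodic configurations of mass $n$ are the $\am(\epsilon)$, where $\epsilon$ is
a binary word of length $k+1$ with $r$ ones.
\end{theorem}

The \emph{depth} of $\lambda$ is the least $\tau$ such that $\lambda(\tau)$ is
periodic, and $\lambda(\tau)$ is the \emph{root} of $\lambda$. The configurations
with a given root form a tree.

\begin{definition}[$s$-monotonicity, \cite{MPR}]\label{def:smon}
Let $m=\max\{\lambda_1,\len(\lambda)\}$. The \emph{energy sequence} of $\lambda$ is
the $m$-periodic sequence $(e_i)_{i\in\Z}$ with $e_i=\lambda_i+i-1$ for
$1\le i\le m$. For $s\ge1$, $\lambda$ is \emph{$s$-monotone} if
\begin{itemize}
\item[(i)] $\lambda_1\le\len(\lambda)+1$;
\item[(ii)] $e_j\le e_i+1$ whenever $i<j\le i+s$.
\end{itemize}
Every configuration is $0$-monotone. The largest depth of an $s$-monotone
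configuration of mass $n$ is denoted by $D(n,s)$.
\end{definition}

For $s=1$ condition (ii) says that $\lambda$ is monotone. For $s\ge2$ it implies
(i), since $\lambda_1\ge\len(\lambda)+2$ gives $e_{m+1}=e_{m-1}+2$. The formulas
are simpler if (i) is dropped.

\begin{definition}[Class and height]
A configuration is \emph{of class $s$} if it satisfies (ii). Thus class $0$ contains
all configurations, class $1$ the monotone ones, and class $s\ge2$ the $s$-monotone
ones. The \emph{height} $H_s(\epsilon)$ is the largest depth of a configuration of
class $s$ with root $\am(\epsilon)$.
\end{definition}

\subsection{The parameters of a word}\label{sec:param}

Fix a word $\epsilon$ of length $k+1$ with $r$ ones. Its \emph{type} is the pair
$\epsilon_k\epsilon_{k+1}$ of its last two letters. Let
\begin{itemize}
\item $a$ be the number of zeros at the beginning of $\epsilon$;
\item $b$ be the number of ones at the end of $\epsilon_1\dots\epsilon_{k-1}$;
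\item $\theta=1$ in type $10$, and $\theta=0$ in the other types.
\end{itemize}
Note that $a+b\le k-1$, except for the word $0^k1$, which has $a=k$ and $b=0$.
For $s\ge1$ put
\[
\alpha_s=k(a+1-s)+1-s,\qquad \beta_s=(k+2)(b+1-s)+2-\theta(k+1),
\]
\[
G_s=
\begin{cases}
\alpha_s & \text{in type } 00,\\
\beta_s & \text{in type } 11,\\
\min\{\alpha_s,\beta_s\} & \text{in types } 01,\ 10.
\end{cases}
\]
For monotone configurations we also need
\[
P=
\begin{cases}
b+2+\sum_{i=1}^{a+b+1}(k-i) & \text{in type } 11,\\
1+\sum_{i=1}^{a}(k-i) & \text{in type $01$, if } a\ge1,\\
2+b(k-1-b) & \text{in type $10$, if } a\ge b\ge1,\\
0 & \text{otherwise.}
\end{cases}
\]
Finally let $J=a$ in type $00$, and $J=\min\{a,b+1-\theta\}$ in types $01$ and
$10$. We shall prove that $H_s(\epsilon)$ equals
\begin{equation}\label{eq:Hstar}
H_s^*(\epsilon)=
\begin{cases}
T_k+\beta_1 & \text{if $s=0$ and the type is $11$},\\
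T_{k-1}+kJ & \text{if $s=0$ and the type is not $11$},\\
\max\{G_1,P\} & \text{if } s=1,\\
\max\{G_s,0\} & \text{if } s\ge2.
\end{cases}
\end{equation}

\subsection{Energy levels}

We use the classical picture of rotating diagonals \cite{Eti}, in the coordinates of
\cite{MPR}. The \emph{cell} $(i,j)$, where $1\le i\le j$, lies in \emph{column} $i$
and at \emph{level} $j$. The \emph{diagram} of $\lambda$ consists of the cells with
$j\le\lambda_i+i-1$. The \emph{left rotation} sends $(i,j)$ to $(i-1,j)$ if $i>1$,
and $(1,j)$ to $(j,j)$. After a left rotation, the diagram of $\lambda$ has exactly
$\map(\lambda)_i$ cells in column $i$.

\section{Lower bound}\label{sec:lower}

We build three families of configurations, which account for $G_s$, for $P$ and
for $H_0^*$. They extend to an arbitrary root the lower bounds of \cite{GrHo} and
\cite{MPR}.

\subsection{One gap and one top seed}

\begin{proposition}\label{prop:rotate}
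Let $s\ge1$ and $1\le t\le G_s$. There is a configuration $\nu^t$ of class $s$ with
depth $t$ and root $\am(\epsilon)$. If $t\equiv1\pmod k$, then
$\nu^t\ge\am(01^{k-1})$. In type $11$ we have $\nu^t\ge\mg^k$, and move $t-1$ sows
$k$ seeds.
\end{proposition}

\begin{proof}
For $\epsilon=0^k1$ the hypothesis forces $s=1$ and $G_1=2$, and this value does not
change if $a$ is replaced by $k-1$. We make this replacement, so that always
$a\le k-1$. Let $(\eta_i)_{i\in\Z}$ have period $k+1$, with $\eta_0=0$, $\eta_k=1$
and $\eta_i=\epsilon_i$ for $1\le i\le k-1$. Then
\begin{equation}\label{eq:eta}
\eta_0=\dots=\eta_a=0,\qquad \eta_{-1}=\dots=\eta_{-1-b}=1 .
\end{equation}
For $t\ge0$ let $\Delta_t$ consist of:
\begin{itemize}
\item all cells at levels up to $k$, except that, if the type is not $11$, we omit the
\emph{gap} $(g,k)$, where $g\equiv t\pmod k$;
\item the cells $(i,k+1)$ with $\eta_{i-t}=1$;
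\item if the type is not $00$, the \emph{top seed} $(h,k+2)$, where
$h\equiv t-1-\theta\pmod{k+2}$.
\end{itemize}
The left rotation takes $\Delta_t$ to $\Delta_{t-1}$. In each of the four types,
$\Delta_0$ has $\am(\epsilon)_i$ cells in column $i$.

Let now $1\le t\le G_s$. We read the columns $1,\dots,k+1$ cyclically, and call
column $i$ \emph{marked} if $\eta_{i-t}=1$.

If there is a gap, write $t=jk+g$ with $j\ge0$, so that $g-t\equiv j\pmod{k+1}$. The
inequality $t\le\alpha_s=k(a-s)+k+1-s$ gives $j\le a-s$, and $g+s\le k+1$ when
$j=a-s$. By \eqref{eq:eta}:
\begin{itemize}
\item[(G)] column $g$ and the next $s$ columns are unmarked; moreover, either one
further column is unmarked or $g+s\le k+1$.
\end{itemize}

If there is a top seed, write $t-1-\theta=j(k+2)+h$, so that
$h-t\equiv-1-\theta-j\pmod{k+1}$. Here $\theta+j\ge0$, except when $\theta+j=-1$,
$t=1$ and $h=k+2$. The inequality $t\le\beta_s$ reads
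$t-1-\theta\le(k+2)(b+1-s-\theta)+1$. It gives $\theta+j\le b+1-s$, with equality
only if $h=1$. By \eqref{eq:eta}:
\begin{itemize}
\item[(T)] column $h$ is marked if $h\le k+1$; the $s$ columns before it are marked
if $h>1$, and the $s-1$ columns before it are marked if $h=1$.
\end{itemize}

By (G) and (T), no cell of $\Delta_t$ lies above a missing cell. So $\Delta_t$ is the
diagram of a sequence $\nu^t$. For $i\le k+2$, the number $E_i=\nu^t_i+i-1$ is $k-1$
for $i=g$ and $k+2$ for $i=h$. Otherwise it is $k$ on the unmarked columns, and $k+1$
on the marked columns and on column $k+2$. Hence $E_{i+1}\le E_i+1$, again by (G) and
(T), and $\nu^t$ is a monotone configuration. We have $\map(\nu^t)=\nu^{t-1}$ for
$t\ge2$ and $\map(\nu^1)=\am(\epsilon)$. Since $\nu^1$ has a gap or a top seed, it is
not periodic. So $\nu^t$ has depth $t$, and the last two assertions can be read from
$\Delta_t$ and $\Delta_1$.

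Finally let $s\ge2$. The energy sequence of $\nu^t$ repeats $E_1,\dots,E_m$, with
$k\le m\le k+2$. To prove (ii) it suffices to check that the $s$ terms after the gap
are at most $k$, and that the $s$ terms before the top seed are at least $k+1$.

If $m=k+1$, then there is no top seed in column $1$ or $k+2$, and the claim is
contained in (G) and (T).

If $m=k$, then columns $1$ and $k+1$ are unmarked, and the latter is omitted from the
energy sequence. This does not affect the marked columns in (T). After the gap, either
there is a spare unmarked column, or $g+s\le k+1$ and at worst column $k+1$ is replaced
by column $1$.

If $m=k+2$, then $h\in\{1,k+2\}$, and column $k+1$ is marked by (T). The unmarked
columns in (G) therefore end before it. The additional term $E_{k+2}\ge k+1$ supplies
the term that is missing in (T) when $h=1$.
\end{proof}

As an example, for $k=4$ and $\epsilon=00101$ we have $G_1=8$ and $\nu^8=(6,4,2)$.
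Its root is $(4,3,3,1,1)$.

\subsection{One or two long sowings}

Let $\hv^N$ be the \emph{Heaviside configuration}, made of $N$ ones. We also allow
$N=\infty$. Seeds that start beyond hole $N$ have no influence on the first $N$ moves,
so computations with $\hv^\infty$ apply to $\hv^N$ during that time.

\begin{lemma}\label{lem:round}
Let $q\in\{1,2\}$, let $z$ be a word of length $x\ge0$, and put $z_{x+1}=1$. Starting
from $\am(z)+q\hv^\infty$, the first $x+1$ moves sow $x+q-1+z_i$ seeds
$(i=1,\dots,x+1)$ and lead to $\am(0^{q-1}z1)+q\hv^\infty$.
\end{lemma}

\begin{proof}
Hole $i\le x+1$ starts with $x-i+z_i+q$ seeds. By induction every earlier move sows at
least $x$ seeds, so this hole receives $i-1$ more. Its own sowing then reaches hole
$x+1+j$ if and only if $i+z_i\ge j+2-q$. With $z_0=0$, the number of such $i$ is
$x+q-j+z_{j+1-q}$ for $1\le j\le x+q$, and it is zero for larger $j$.
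\end{proof}

We call these $x+1$ moves a \emph{round}. Taking $q=1$ and $z=1^x$, we see that move
$t$ of $\hv^\infty$ sows $x$ seeds when $T_{x-1}\le t<T_x$. Also, a single move takes
$\am(0z)+\hv^\infty$ to $\am(z1)+\hv^\infty$. This gives the evolution found in
\cite[Section~3.3]{MPR}:
\begin{equation}\label{eq:deposit}
\dep^N:=\map^N(\hv^N)=\am(0^{x-i}1^i)\qquad\text{for } N=T_{x-1}+i,\quad 0\le i\le x .
\end{equation}

\begin{proposition}\label{prop:long}
If $P>0$, there is a monotone configuration with depth $P$ and root $\am(\epsilon)$.
In type $11$, its move $P-1$ sows $k$ seeds.
\end{proposition}

\begin{proof}
\textbf{Types $01$ and $11$.} Write $\epsilon=0^az1^{b'}$, where $b'=1$ in type $01$
and $b'=b+2$ in type $11$. Put $\ell=a+b'-1$. Then $z$ has length $k-\ell$ and
$P=b'+\sum_{i=1}^\ell(k-i)\ge2$. The configuration $\lambda=(P+k,\am(z))$ is monotone
and has mass $n$, and $\lambda(1)=\am(z)+\hv^{P+k}$.

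The next $\ell$ rounds take $\sum_{i=1}^\ell(k+1-i)=P+a-1$ moves, and the last $\ell$
of these moves sow $k$ seeds each. The following round sows $k$ plus the letters of
$z1^{\ell+1}$. Hence moves $P,\dots,P+k$ sow $k+\epsilon_1,\dots,k+\epsilon_{k+1}$
seeds, and move $P-1$ sows $k$ seeds if $b'\ge2$. All these moves lie within the range
covered by $\hv^{P+k}$. As moves $P,\dots,P+k$ sow at least $k$ seeds each, we get
$\lambda(P)_i=k+\epsilon_i-(i-1)$ for $i\le k+1$. These holes contain all $n$ seeds, so
$\lambda(P)=\am(\epsilon)$. The length of $\lambda(P-1)$ is at least $k+2$, so
$\lambda(P-1)$ is not periodic.

\textbf{Type $10$.} Write $\epsilon_1\dots\epsilon_{k-1}=0^bz1^b$ and put $N=P-2+k$.
The monotone configuration $\lambda=(N+1,N-1,\am(z))$ has
$\lambda(2)=\am(z)+2\hv^N$. The next $b$ rounds take
$\sum_{i=1}^b(k-2i)=P-2$ moves and lead to $\am(0^bz1^b)+2\hv^k=\am(\epsilon)$. Since
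$\lambda(P-1)_{k+1}\ge2$, the depth is $P$.
\end{proof}

\subsection{Adding a Heaviside prefix}

\begin{lemma}\label{lem:prefix}
If $\kappa$ is monotone and $\kappa\ge\dep^N$, then $\kappa=\map^N(\lambda)$ for some
configuration $\lambda$.
\end{lemma}

\begin{proof}
Let $\pi\ge\pi^0$ be the conjugates of $\kappa$ and $\dep^N$, and let $x=\dep^N_1$. In
the evolution of $\hv^N$, each sowing ends strictly further right than the previous
one. So the sowings that pass hole $N$ are those of the holes $N+1-j$ with
$1\le j\le x$, and they pass it by $\pi^0_j$ holes.

Add $\pi_j-\pi^0_j$ seeds to hole $N+1-j$ for each such $j$. The new seeds only prolong
these sowings beyond hole $N$, so hole $N+i$ now receives $\min\{\kappa_i,x\}$ seeds.
It remains to put $(\kappa_i-x)^+$ seeds in hole $N+i$ from the start. Since $\kappa$ is
monotone, the result is a configuration.
\end{proof}

\begin{theorem}[Lower bound]\label{teo:lower}
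For every $s\ge0$ we have $H_s(\epsilon)\ge H^*_s(\epsilon)$.
\end{theorem}

\begin{proof}
For $s\ge1$ use Propositions~\ref{prop:rotate} and~\ref{prop:long}, and the fact that
$\am(\epsilon)$ belongs to every class.

Let $s=0$. In type $11$, apply Lemma~\ref{lem:prefix} to
$\nu^{\beta_1}\ge\mg^k=\dep^{T_k}$. In the other types, suppose first that $J\ge1$.
Then $t=(J-1)k+1\le G_1$ and $\nu^t\ge\am(01^{k-1})=\dep^{T_k-1}$, and the lemma gives
depth $T_k-1+t=T_{k-1}+kJ$. If $J=0$, take $T_{k-1}$ ones followed by the sequence
$\am(\epsilon)-\mg^{k-1}$. This configuration reaches $\am(\epsilon)$ in $T_{k-1}$
moves. The last of them sows $k-1$ seeds, so it does not start from a periodic
configuration.
\end{proof}

\section{Piles and plateaus}\label{sec:piles}

In this section $\lambda$ is a configuration of class $s\ge0$. We study the sequence
$c_t=\lambda(t)_1$, as in \cite{Bra,GrHo}, and extend it to negative times so that it
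also describes the starting position.

\begin{definition}[Piles]
If $s\ge1$, let $\pi$ be the conjugate of $\lambda$ and let $L=0$. If $s=0$, let
$\pi=0$ and $L=\len(\lambda)$. Put
\[
c_{-j}=\pi_j+j-1\quad(j\ge1),\qquad f(u)=u+c_u\quad(u\in\Z).
\]
We call each integer $u$ a \emph{pile}. Its \emph{size} at time $t>u$ is $f(u)-t+1$,
and it is \emph{alive} if its size is positive. Piles with smaller index are
\emph{older}.
\end{definition}

Move $u\ge0$ empties hole $u+1$ of the starting position, and sows in the holes
$u+2,\dots,f(u)+1$. Moreover $f(-j)=\pi_j-1$. Hence
\begin{equation}\label{eq:piles}
\lambda(t)_i=\#\{u<t: f(u)\ge t+i-1\}\qquad(t\ge L,\ i\ge1).
\end{equation}
In other words, for $t\ge L$ the sizes of the living piles are the positive terms of
the conjugate of $\lambda(t)$, and $c_t$ is their number. Writing
$d_t=\#\{u:f(u)=t\}$, we obtain
\begin{equation}\label{eq:step}
c_{t+1}=c_t+1-d_t\le c_t+1\qquad(t\ge L).
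\end{equation}
For $t\ge L$ let $t'$ be the largest $u<t$ with $f(u)<t$. It exists, because $f(u)=-1$
for all sufficiently negative $u$. The piles strictly between $t'$ and $t$ are alive at
time $t$, so
\begin{equation}\label{eq:back}
c_{t'}\le t-t'-1\le c_t .
\end{equation}

When $s=0$, the times before $L$ are controlled by the Heaviside configuration.

\begin{lemma}\label{lem:heav}
Let $s=0$ and $t\in\Z$.
\begin{enumerate}
\item If $t<L$, then $t<T_{c_t}$.
\item If $c_t\le k-1$ and $t-jk<L$ for some $j\ge0$, then $t<T_{k-1}+jk$.
\item If $f(u)\ge t$ for some $u\le L$, then $t<T_{c_t+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T_{x-1}\le t<L$, then $\lambda\ge\hv^{t+1}$, and \eqref{eq:deposit} gives
$\lambda(t)\ge\dep^t+\hv^1\ge\am(10^{x-1})$. The last configuration has first term $x$
and recurs every $x$ moves. Thus $c_{t+jx}\ge x$ for all $j\ge0$, which implies (1) and
(2).

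We prove (3) by induction on $t$. By (1) we may assume $t\ge L$. Note that $t'\ne u$.
If $t'<u$, then (1) and \eqref{eq:back} give $t'<T_{c_t}$ and $t-t'\le c_t+1$. If
$t'>u$, then $u$ is a further pile alive at time $t$, so $c_{t'}<t-t'\le c_t$. The
induction hypothesis then gives $t'<T_{c_{t'}+1}\le T_{c_t}$. In both cases
$t<T_{c_t+1}$.
\end{proof}

\begin{definition}[Rises and plateaus]
A \emph{rise} is a pair of integers $p<w$ with $c_w\ge c_p+2$. It is a \emph{plateau}
if $c_u=c_p+1$ for all $u$ with $p<u<w$.
\end{definition}

The next lemma is a form of the descent argument of Griggs and Ho \cite{GrHo}. A
counterpart running forwards in time appears in \cite[Section~4]{MPR}.

\begin{lemma}\label{lem:descent}
Let $(p,w)$ be a plateau with $p\ge L$. Then there is a rise $(p',\bar w)$ with
$\bar w-p'<w-p$, where $p'$ is as in \eqref{eq:back}.
\end{lemma}

\begin{proof}
By \eqref{eq:step} we have $w\ge p+2$, $d_p=d_{w-1}=0$, and $d_u=1$ for $p<u<w-1$. Let
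$\bar w$ be the first index after $p'$ with $f(\bar w)\ge w-1$. Then $f(\bar w)\ge w$.
On the indices strictly between $p'$ and $\bar w$, the function $f$ takes distinct
values in $\{p+1,\dots,w-2\}$. Hence $\bar w-p'\le w-p-1$, and
\[
c_{\bar w}-c_{p'}=f(\bar w)-f(p')-(\bar w-p')\ge w-(p-1)-(w-p-1)=2. \qedhere
\]
\end{proof}

The descent ends at a plateau with $p<L$. This is where the class of $\lambda$ enters.

\begin{lemma}\label{lem:base}
Let $s\ge1$ and let $(p,w)$ be a plateau with $p<0$. Then $w-p\ge s$ and
$p+s\le(w-p-s)(c_p+1)$.
\end{lemma}

\begin{proof}
For $s=1$ this is obvious, so let $s\ge2$. Write $p=-j$ and $x=\pi_j+1$. Then
$\lambda_x\le j-1$, so $e_x\le c_p$ provided that $x\le m$.

\textbf{Case $w\le0$.} Put $y=x+(w-p)+1$. If $w=-i<0$, the inequality $c_w\ge c_p+2$
says that $y\le\pi_i$. Then $y\le m$ and $e_y\ge i+y-1=c_p+2$. If $w=0$, then
$y=c_p+3\le\lambda_1+1\le m+1$ and $e_y\ge y-1=c_p+2$; for $y=m+1$ this holds because
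$e_y=\lambda_1$. In both cases condition (ii) gives $y-x>s$, that is, $w-p\ge s$. Then
$p+s\le w\le0$.

\textbf{Case $w>0$.} Here $\lambda_1=c_0=c_p+1$ and $\len(\lambda)=c_{-1}\le c_p+1$, so
$m=c_p+1$. We have $f(u)<m$ for $u<0$, and $f(u)=u+m$ for $0\le u<w$. If $w\ge m$, this
would give $c_w\le m$ by \eqref{eq:piles}. So $w<m$, and
$e_{w+1}=\lambda_{w+1}+w\ge c_w$. On the other hand $x=m+p+1$, so
$e_{p+1}=e_x\le c_p$. Condition (ii) gives $w-p>s$, and then
$p+s<w<m\le(w-p-s)m$.
\end{proof}

\begin{proposition}\label{prop:rise}
Let $(p,w)$ be a rise.
\begin{itemize}
\item[(a)] If $s\ge1$, then $w-p\ge s$ and $p+s\le(w-p-s)(c_p+1)$.
\item[(b)] If $s=1$, $q\ge1$, and there are $q$ piles $u<q$ with $f(u)\ge w$, then
\[
p\le q-1+\sum_{i=1}^{w-p-1}(c_p+1-qi)^+ .
\]
\item[(c)] If $s=0$, then $p+1\le\min\{L,T_{c_p}\}+(w-p-1)(c_p+1)$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $w-p$. Suppose that $p<u<w$ and $c_u\ne c_p+1$. Then either $(p,u)$
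is a rise, or $(u,w)$ is a rise with $c_u\le c_p$. In both cases the assertions for the
shorter rise imply those for $(p,w)$. So we may assume that $(p,w)$ is a plateau.

If $p<L$, then (a) follows from Lemma~\ref{lem:base}, (b) is trivial, and (c) follows
from Lemma~\ref{lem:heav}(1). If $p\ge L$, we apply the induction hypothesis to the rise
$(p',\bar w)$ of Lemma~\ref{lem:descent}. Since $c_{p'}\le c_p$ and $p\le p'+c_p+1$ by
\eqref{eq:back}, we obtain (a) and (c).

For (b) we may assume $p\ge q$. The $q$ given piles are alive at time $p$, together with
those strictly between $\max\{p',q-1\}$ and $p$. Hence
\[
p-\max\{p',q-1\}\le c_p+1-q .
\]
If $p'\le q-1$ this proves (b), because $w-p\ge2$. Otherwise
$c_{p'}\le p-p'-1\le c_p-q$, and (b) follows from the same bound for $(p',\bar w)$. That
bound applies because $\bar w<w$.
\end{proof}

In particular, (a) shows that
\begin{equation}\label{eq:steptwo}
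c_{t+1}\le c_t+1\quad\text{for all } t\in\Z,\qquad\text{if } s\ge2 .
\end{equation}

\section{Upper bound}\label{sec:upper}

Let $\lambda$ be of class $s$, with depth $\tau\ge1$ and root $\mu=\am(\epsilon)$. We
want to prove that $\tau\le H^*_s(\epsilon)$. Since moves rotate the word $\epsilon$, we
have $c_\tau\ge k$ and $c_{\tau+a}=k+1$.

\subsection{The last move before the cycle}

\begin{lemma}\label{lem:last}
We have $c_{\tau-1}<\len(\mu)\le k+1$. If the type is not $11$, then
$c_{\tau-1}\le k-1$ and
\begin{equation}\label{eq:alpha}
\tau\le\alpha_s\quad\text{if } s\ge1,\qquad \tau\le T_{k-1}+ka\quad\text{if } s=0 .
\end{equation}
\end{lemma}

\begin{proof}
With $x=c_{\tau-1}$ we have $x\le\len(\mu)=k+\epsilon_{k+1}$ and
\[
\lambda(\tau-1)=(x,\mu_1-1,\dots,\mu_x-1,\mu_{x+1},\dots).
\]
For $x=\len(\mu)$ this is the periodic predecessor of $\mu$, which is excluded. In type
$01$ the value $x=k$ is also excluded, since it leaves an empty hole before a nonempty
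one. So $x\le k-1$ unless the type is $11$. In that case $(\tau-1,\tau+a)$ is a rise, and
Proposition~\ref{prop:rise} gives \eqref{eq:alpha}.
\end{proof}

This settles type $00$. It also settles the case $\tau\le L$, for then $s=0$ and
Lemma~\ref{lem:heav}(1) gives $\tau\le T_{c_{\tau-1}}\le H_0^*(\epsilon)$. \emph{Until
the end of the proof of Theorem~\ref{teo:main} we assume that $\tau>L$ and that the type
is not $00$.}

By \eqref{eq:step} we now have $c_{\tau-1}\ge c_\tau-1\ge k-1$. So in types $01$ and $10$
\begin{equation}\label{eq:apos}
c_{\tau-1}=k-1,\qquad c_\tau=k,\qquad a\ge1 .
\end{equation}

\subsection{The order of the large piles}

For $u<\tau$ let $\sigma_u$ be the size of pile $u$ at time $\tau$, so that
\begin{equation}\label{eq:sigma}
c_u=\sigma_u+\tau-1-u .
\end{equation}
By \eqref{eq:step} and \eqref{eq:steptwo},
\begin{equation}\label{eq:climb}
\sigma_u\le\sigma_{u-1}+2\qquad\text{if $u>L$ or $s\ge2$.}
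\end{equation}
The positive sizes are the positive terms of the conjugate of $\mu$, namely of
\begin{equation}\label{eq:conj}
k+1-j+\epsilon_{k+2-j},\qquad j=1,\dots,k+1 .
\end{equation}
The largest is $\len(\mu)$, and pile $\tau-1$ has the smaller size
$c_{\tau-1}\in\{k-1,k\}$. In type $10$ the size $k-1$ must therefore occur in
\eqref{eq:conj}, so that $b\ge1$.

Let $v$ be the oldest pile of size $\len(\mu)$. In type $10$ there are two such piles,
$v<\bar v\le\tau-2$. In all types, \eqref{eq:sigma} gives
\begin{equation}\label{eq:v}
v\le\tau-2-\theta,\qquad c_v\ge k+2 .
\end{equation}

\begin{definition}[Large piles]
A pile $u<\tau$ is \emph{large} if $\sigma_u\ge k-b$. It is an \emph{entry} if it is
large and $u-1$ is not. We denote by $p$ the youngest pile before $\tau$ that is not
large.
\end{definition}

We call $\epsilon$ \emph{special} if it has type $01$ and $b=0$. If $\epsilon$ is not
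special, then \eqref{eq:conj} shows that there are exactly $b+2$ large piles. Their sizes
are $k-1,\dots,k-b$, together with
\[
k+1,\ k\ \text{ in type $11$},\qquad k,\ k\ \text{ in type $10$},\qquad
k+1,\ k-1\ \text{ in type $01$}.
\]

\begin{lemma}\label{lem:missing}
Suppose that $\epsilon$ is not special. Then no pile has size $k-b-1$. Consequently
pile $\tau-1$ is large,
\begin{equation}\label{eq:p}
\tau-p\le b+3,\qquad c_p\le k-b-3+(\tau-p),
\end{equation}
and an entry $u$ has size exactly $k-b$ whenever $u>L$ or $s\ge2$.
\end{lemma}

\begin{proof}
If $b\le k-2$, then $\epsilon_{k-1-b}=0$, so the term $j=b+3$ of \eqref{eq:conj} is
$k-b-2$ and the size $k-b-1\ge1$ does not occur. If $b=k-1$, then $\epsilon_1=1$ and
$c_\tau=k+1>c_{\tau-1}$. So $d_{\tau-1}=0$, which says that no pile has size $0$.

Pile $\tau-1$ has size at least $k-1\ge k-b-1$, so it is large. The piles
$p+1,\dots,\tau-1$ are large and $\sigma_p\le k-b-2$, which gives \eqref{eq:p}. The last
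assertion follows from \eqref{eq:climb}.
\end{proof}

Each run of consecutive large piles begins with an entry, and there is usually only one
pile of size $k-b$. This leaves few possibilities.

\begin{lemma}\label{lem:cases}
At least one of the following holds.
\begin{itemize}
\item[(I)] The word $\epsilon$ is not special, and $(p,v)$ is a rise with $c_p\le k$ and
$v-p\le b+1-\theta$.
\item[(II)] The type is $01$ and $c_{\tau-2}\le k-2$.
\item[(III)] We have $s\le1$, and there is a large pile $u\le L$. Unless $\epsilon$ is
special, we also have $v<p$, $\tau-p\le b+2$ and $c_p\le k-1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\epsilon$ is special, the only piles of size at least $k-1$ are $v$ and $\tau-1$. So
$\sigma_v\ge\sigma_{v-1}+3$, and \eqref{eq:climb} gives (III) with $u=v$.

Let $\epsilon$ be not special. If $p<v$, then (I) follows from \eqref{eq:v} and
\eqref{eq:p}. Suppose that $p>v$. The piles $v,p+1,\dots,\tau-1$ are large, so
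$\tau-p\le b+2$ and $c_p\le k-1$. Let $u\le v$ be the entry that begins the run of large
piles containing $v$. If $u\le L$ and $s\le1$, we have (III). Otherwise the two entries
$u$ and $p+1$ both have size $k-b$, by Lemma~\ref{lem:missing}. This size is repeated
only in type $01$ with $b=1$. In that case the three large piles are $u$, $v$ and
$p+1=\tau-1$, and \eqref{eq:p} gives (II).
\end{proof}

\subsection{The height of a tree}

\begin{theorem}[Heights]\label{teo:main}
Let $n=T_k+r$ with $k\ge2$ and $1\le r\le k+1$. For every periodic configuration
$\am(\epsilon)$ of mass $n$ and every $s\ge0$,
\[
H_s(\epsilon)=H^*_s(\epsilon),
\]
where $H_s^*(\epsilon)$ is given by \eqref{eq:Hstar}.
\end{theorem}

\begin{proof}
By Theorem~\ref{teo:lower} it remains to bound $\tau$ in the three cases of
Lemma~\ref{lem:cases}. In view of \eqref{eq:alpha}, for $s\ge1$ it is enough to prove
that $\tau\le\beta_s$, or that $s=1$ and $\tau\le P$.

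\textbf{Case (I), $s\ge1$.} Proposition~\ref{prop:rise}(a) gives
$p+s\le(b+1-\theta-s)(k+1)$. Hence
\[
\tau\le p+b+3\le(b+1-\theta-s)(k+1)+b+3-s=\beta_s .
\]

\textbf{Case (I), $s=0$.} Proposition~\ref{prop:rise}(c) gives
\begin{equation}\label{eq:caseone}
\tau\le p+b+3\le\min\{L,T_k\}+(b-\theta)(k+1)+b+2 .
\end{equation}
In type $11$ this is at most $T_k+\beta_1$. In the other types, \eqref{eq:alpha}
suffices if $J=a$, so suppose that $J=b+1-\theta<a$. Since $a+b\le k-1$, we have
$2b+3-\theta\le k$. Then \eqref{eq:caseone} yields
\[
\tau\le L+(J-1)k+2b+2-\theta<L+Jk .
\]
Lemma~\ref{lem:heav}(2) with $t=\tau-1$ now gives $\tau\le T_{k-1}+Jk$.

\textbf{Case (II).} We apply Proposition~\ref{prop:rise} to the rise $(\tau-2,\tau)$.
For $s\ge2$ it gives $s=2$ and $\tau\le0$, which is impossible. For $s=1$ it gives
$\tau\le k$, and $k\le P$ because $a\ge1$. For $s=0$ it gives $\tau\le T_{k-1}+1$, which
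suffices because $J\ge1$.

\textbf{Case (III), $s=0$.} We use Lemma~\ref{lem:heav}(3) with the large pile $u$. In
type $11$ take $t=p$. Then $p<T_k$, and $\tau\le T_k+b+1\le T_k+\beta_1$. In the other
types take $t=\tau-1$. Then $\tau\le T_k=T_{k-1}+k$, and $J\ge1$ because $a\ge1$ and
$b\ge\theta$.

\textbf{Case (III), $s=1$, types $01$ and $11$.} Here $u\le0$. We have
$\sigma_u\ge a+1$: this follows from $a+b\le k-1$, or from $u=v$ if $\epsilon$ is
special. So $f(u)\ge\tau+a$, and Proposition~\ref{prop:rise}(b) applies with $q=1$ and
$w=\tau+a$. In type $01$, the rise $(\tau-1,\tau+a)$ gives
$\tau-1\le\sum_{i=1}^a(k-i)$. In type $11$, the rise $(p,\tau+a)$ gives
\[
\tau-b-2\le p\le\sum_{i=1}^{a+b+1}(k-i).
\]
In both types $\tau\le P$.

\textbf{Case (III), $s=1$, type $10$.} Now $\beta_1=(k+2)(b-1)+3$. If $a<b$, then
$\tau\le\alpha_1=ka\le\beta_1$. So let $a\ge b$, which implies $2b\le k-1$.

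If $p<\bar v$, then $(p,\bar v)$ is a rise, since $c_{\bar v}\ge k+1$, and
$\bar v-p\le b$. Proposition~\ref{prop:rise}(a) gives $p+1\le(b-1)k$, so
$\tau\le(b-1)k+b+1\le\beta_1$.

If $p>\bar v$, then both $v$ and $\bar v$ precede $p$, so $\tau-p\le b+1$ and
$c_p\le k-2$ by \eqref{eq:p}. We claim that two large piles have index less than $2$. If
$\bar v\le1$, these are $v$ and $\bar v$. Otherwise the entry $p+1$ is positive, so it is
the unique pile of size $k-b$. The run containing $\bar v$ then begins at an index $\le0$,
and the piles $0$ and $1$ are large. This proves the claim.
Proposition~\ref{prop:rise}(b), applied with $q=2$ to the rise $(p,\tau)$, gives
\[
\tau\le p+b+1\le b+2+\sum_{i=1}^b(k-1-2i)=2+b(k-1-b)=P. \qedhere
\]
\end{proof}

\subsection{Maximizing over the roots}

For $s\ge1$ define
\begin{equation}\label{eq:F}
F_s(n)=
\begin{cases}
k(k-r-s)+1-s & \text{if } 2r<k,\\
(k+2)(r-s)+2 & \text{if } 2r=k,\\
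k(r-s)+1-s & \text{if } 2r=k+1,\\
(k+2)(r-s-1)+2 & \text{if } 2r>k+1 .
\end{cases}
\end{equation}

\begin{lemma}\label{lem:max}
As $\epsilon$ runs over the words of length $k+1$ with $r$ ones, the maximum of $G_s^+$
is $F_s(n)^+$. The maximum of $P$ is $n-k$, and it is attained at $0^{k+1-r}1^r$.
\end{lemma}

\begin{proof}
Put $A=k(k-r-s)+1-s$ and $B=(k+2)(r-s-1)+2$, so that
\[
A-B=(k+1)(k-2r)+s+1 .
\]
Type $00$ occurs when $r\le k-1$. There $a\le k-1-r$, and the maximum of $G_s$ is $A$,
attained at $0^{k-1-r}1^r00$. Type $11$ occurs when $r\ge2$. There $b\le r-2$, and the
maximum is $B$, attained at $0^{k+1-r}1^r$.

Types $01$ and $10$ occur when $r\le k$. There $b\le r-1$, and $a\le k-r$ if $r\ge2$,
while for $r=1$ we have $B+k+2\le A+k$ in any case. So the maximum over these two types is
$C=\min\{A+k,B+k+2\}$, attained at $0^{k-r}1^{r-1}01$.

Each of $A$, $B$, $C$ is negative when the corresponding types do not occur. Hence the
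maximum of $G_s^+$ is $\max\{A,B,C,0\}$. If $s\le k+1$, the formula for $A-B$ shows that
$\max\{A,B,C\}$ equals $A$, $B+k+2$, $A+k$ and $B$, respectively, in the four cases of
\eqref{eq:F}. If $s>k+1$, then $A$, $B$, $C$ and $F_s(n)$ are all negative.

Finally, in each type the definition of $P$ gives $P\le r+T_{k-1}=n-k$; in type $10$ note
that $b(k-1-b)=\sum_{i=1}^b(k-2i)$. Equality holds for $0^{k+1-r}1^r$.
\end{proof}

\begin{corollary}[Depth of the $s$-monotone configurations]\label{cor:depth}
For $n\ge4$,
\[
D(n,1)=\max\{F_1(n),n-k\}-1,\qquad D(n,s)=\max\{F_s(n),0\}\quad(s\ge2).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{teo:main} and Lemma~\ref{lem:max}, the largest depth in class $s$ is
$F_s(n)^+$ for $s\ge2$, and $\max\{F_1(n),n-k\}$ for $s=1$.

As observed in \cite{MPR}, the $1$-monotone configurations are exactly the images of the
monotone ones. Indeed, if $\lambda$ is monotone, then so is $\kappa=\map(\lambda)$, and
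$\kappa_1=\lambda_2+1\le\lambda_1+1\le\len(\kappa)+1$. Conversely, a $1$-monotone $\kappa$
of length $\ell$ has the monotone predecessor $(\ell,\kappa_1-1,\dots,\kappa_\ell-1)$. So
the largest depth drops by exactly one.
\end{proof}

\begin{remark}
The words used in Lemma~\ref{lem:max} also maximize $H_0^*$, and give
\[
D(n,0)=T_{k-1}+\max\bigl\{k(k-1-r),\ k\min\{r,k-r\},\ (k+2)(r-1)\bigr\}.
\]
This is the main theorem of \cite{MPR}, which was not used above.
\end{remark}

\section{Bulgarian and Carolina solitaire}\label{sec:bulgarian}

A position of Bulgarian solitaire is a partition of $n$. A move lowers every part by one
and adds a new part equal to the previous number of parts. By \eqref{eq:piles}, this is
how the conjugate of a monotone configuration evolves. So $H_1(\epsilon)$ is the height of
the tree of Bulgarian solitaire rooted at the conjugate of $\am(\epsilon)$.

\begin{theorem}[The Griggs--Ho conjecture]\label{teo:GH}
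Let $n=T_k+r\ge3$ with $1\le r\le k+1$. Then $D_B(n)=D_B^*(n)$, the value given in
\eqref{eq:GH}.
\end{theorem}

\begin{proof}
For $n=3$ the game is $(1,1,1)\to(3)\to(2,1)$, so $D_B(3)=2$. (For $n\le2$ every
partition is periodic.) Let $n\ge4$. We have shown that $D_B(n)=\max\{F_1(n),n-k\}$, and
\[
F_1(n)-(n-k)=
\begin{cases}
T_{k-1}-r(k+1) & \text{if } 2r<k,\\
0 & \text{if } 2r=k,\\
-r & \text{if } 2r=k+1,\\
(k+1)(r-2)-T_{k-1} & \text{if } 2r>k+1 .
\end{cases}
\]
This difference is positive exactly when $2r\le k-2$ or $2r\ge k+3$.
\end{proof}

\emph{Carolina solitaire} is the ordered version of the game. A position is a composition
$(x_1,\dots,x_\ell)$ of $n$, and a move replaces it by $(\ell,x_1-1,\dots,x_\ell-1)$, with
zeros deleted. Griggs and Ho \cite{GrHo} gave upper and lower bounds for its largest depth
$D_C(n)$. Theorem~\ref{teo:main} provides the exact value.

\begin{corollary}
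For $n\ge4$,
\[
D_C(n)=
\begin{cases}
k(k-r)-1 & \text{if } 2r\le k-2,\\
n & \text{if } k-1\le 2r\le k+2,\\
(k+2)(r-1) & \text{if } 2r\ge k+3,
\end{cases}
\]
with the two exceptions $D_C(4)=3$ and $D_C(7)=6$.
\end{corollary}

\begin{proof}
Let the underlying partition have depth $\tau$, with root corresponding to $\epsilon$.
From time $\tau$ on, each new pile is at least as large as all the others. Let $x$ be the
largest size at time $\tau$ of a pile listed before a strictly larger one, with $x=0$ if
there is none. At a time $t\ge\tau$ the composition is weakly decreasing if and only if
$t\ge\tau+x$. So its depth is $\tau+x$.

We have $x\le k$ in type $11$, and $x\le k-1$ in the other types, by \eqref{eq:conj}. If
$\tau\ge1$, then $x\ge c_{\tau-1}\ge k-1$ by Lemma~\ref{lem:last} and \eqref{eq:step}. In
type $11$, the configurations of Propositions~\ref{prop:rotate} and~\ref{prop:long} have
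$c_{\tau-1}=k$. Hence $D_C(n)=D_B(n)+k$ if some word of type $11$ has
$H_1(\epsilon)=D_B(n)$, and $D_C(n)=D_B(n)+k-1$ otherwise.

Words of type $11$ exist when $r\ge2$, and their largest height is
$\max\{(k+2)(r-2)+2,\,n-k\}$. This equals $D_B(n)$ exactly when $2r\ge k-1$. The values of
$n$ with $2r\ge k-1$ and $r=1$ are $4$ and $7$.
\end{proof}

\end{document}
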